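# The Spin Profile of Four-Dimensional String Resonances at Every Mass Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine how the two-gluon decay rates of open superstring resonances depend on spin in four dimensions. We prove that at every mass level $n$ the like-helicity partial waves obey a Turán-type inequality with the best possible constant. It follows that the logarithm of the width is a strictly concave function of $j(j+1)$, and that the spin distribution has a single peak. The opposite-helicity distribution has a single peak as well. We give explicit bounds, valid for all $n$, on the widths and on the position of the peak. The largest spin-summed like-helicity width occurs for the vector of the second level. At high levels the largest one falls as $(\log n)^{-1/2}$.

## 1 Introduction and Summary

The disk amplitude of four gluons is the same in all D-brane compactifications. Its residue at the $n$th Regge pole therefore gives model-independent information on the resonances of mass $\sqrt n\,M$, where $M$ is the string scale. For gluons of equal helicities, this information is a list of Legendre coefficients $c_j$, with $j=n-1,n-3,\dots$. The two-gluon width of the spin $j$ resonance is proportional to $b_j/\sqrt n$, where $b_j=c_j/(2j+1)$.

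Feng and Taylor [1] expressed $c_j$ through Stirling numbers and studied it numerically at $n=1024$ and $2500$. They saw one peak, at $j\approx2\sqrt n$ and of height about $\sqrt n/2$. They inferred that the largest spin-summed widths are of order $M$, independently of $n$. Arkani-Hamed, Eberhardt, Huang and Mizera [2] reported the same shape, again as an empirical fact.

The theorems obtained since then for all levels and spins concern signs. Positivity of the partial waves was proved directly from the amplitude up to six dimensions in [2], and up to ten by Mansfield [3]. Chen and Yin [4] proved it for the bosonic string up to 26. As for magnitudes, the large $n$ limits at fixed $j$ and at fixed $n-j$ are given in [2]. The approximate form $b_j\propto e^{-j^2/(n\log n)}/\log n$ is the classical impact parameter profile of Regge theory [5, 6]. These limits do not determine the shape of the distribution at a given level.

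Here we determine that shape at all levels. Our main result is that, for every $n$ and every spin $j\ge2$ present at that level,

$$
b_j^2-b_{j-2}b_{j+2}\;>\;\frac{2}{2j+1}\,b_j\,(b_{j-2}-b_{j+2})\;>\;0 .\tag{1}
$$

The constant 2 cannot be increased. Eq. (1) implies that $\log b_j$ is strictly concave in $\lambda_j=j(j+1)$, and that $c_j$ is strictly log-concave, hence single-peaked. Positivity, even in all dimensions, does not suffice for this. For example, $1+x^{12}$ has non-negative partial waves in every dimension, yet $c_0>c_2<c_4$.

To state the quantitative consequences, let

$$
H=\sum_{l=1}^n\frac1l,\qquad \varepsilon=\frac{4}{\max(2,H-3)},\qquad S=(n+2)(H+\varepsilon),\qquad \eta=1-\frac{nH}{S}.\tag{2}
$$

Note that $\eta=O(H^{-2})$. At every level and for every spin present, we find

$$
\frac2H\left(e^{-\lambda_j/S}-\eta\right)\le b_j\le\frac2H\,e^{-(\lambda_j+1)/S}.\tag{3}
$$

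Any spin $j_*$ that maximizes $c_j$ satisfies

$$
\sqrt{\frac n2\Big(H-\frac\varepsilon2\Big)}-\frac32\;\le\; j_*\;<\;\sqrt{\frac S2}+\frac12 .\tag{4}
$$

The level-independent bound on the widths suggested in [1] holds in the sharp form

$$
c_j\le\sqrt{2n},\qquad\text{with equality only for } n=2,\ j=1.\tag{5}
$$

Section 2 fixes the notation. Section 3 proves Eq. (1). It starts from a recurrence of the type introduced by Chen and Yin [4] and used also in [7]. The new step is to show that the kernel of this recurrence has monotone ratios, and to use this to compare different solutions. Such comparisons are a standard tool in the theory of total positivity [8]. Section 4 derives Eqs. (3)–(5), and Section 5 treats gluons of opposite helicities. Two elementary estimates are proved in the appendices.

All results refer to the disk approximation and to four-dimensional spin. The lower bound in Eq. (3) is not informative in the far tail $j\sim n$, whereas Eq. (1) holds there too.

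## 2 Two-Gluon Couplings from the Four-Gluon Amplitude

Let $x=\cos\theta$, where $\theta$ is the scattering angle. Near $s=nM^2$, the amplitude $\mathcal M(g_1^-,g_2^-,g_3^+,g_4^+)$ equals $M^2f_n(x)/(s-nM^2)$, up to a color factor and a phase [1]. Here

$$
f_n(x)=\frac{n}{(n-1)!}\prod_{l=1}^{n-1}\Big(l-\frac n2(1-x)\Big)=\sum_j c_jP_j(x).\tag{6}
$$

This polynomial has parity $(-1)^{n-1}$. The *allowed* spins are thus $j=j_0,j_0+2,\dots,n-1$, with $j_0=0$ for odd $n$ and $j_0=1$ for even $n$. Sums over $j$ run over allowed spins, and $b_{n+1}=0$.

The width of the spin $j$ state that couples to this channel is [1, 9]

$$
\Gamma_{n,j}=\Gamma_0\,\frac{b_j}{\sqrt n},\qquad \Gamma_0=\frac{g^2\delta\,M}{32\pi},\qquad b_j=\frac12\int_{-1}^1f_nP_j\,dx,\tag{7}
$$

where $g$ is the gauge coupling and $\delta$ is a group factor. We always compare widths in units of $\Gamma_0$. Evaluating Eq. (6) and its derivative at $x=1$ gives

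$$
\sum_jc_j=n,\qquad \sum_j\lambda_jc_j=n(nH-1).\tag{8}
$$

We will see below that $b_j>b_{j+2}$, so we may define

$$
\sigma_j=(2j+3)\,\frac{b_j+b_{j+2}}{b_j-b_{j+2}}.\tag{9}
$$

Clearing denominators shows that the first inequality in Eq. (1) is equivalent to $\sigma_{j-2}>\sigma_j$. Our goal is therefore

$$
\sigma_{j_0}>\sigma_{j_0+2}>\dots>\sigma_{n-1}=2n+1.\tag{10}
$$

The low levels listed in [1] illustrate this:

| $n$ | $j$ | $c_j$ | $\sigma_j$ |
|---|---|---|---|
| 3 | 0, 2 | $\frac34,\ \frac94$ | $12,\ 7$ |
| 4 | 1, 3 | $\frac{28}{15},\ \frac{32}{15}$ | $\frac{73}{5},\ 9$ |
| 5 | 0, 2, 4 | $\frac{95}{144},\ \frac{625}{252},\ \frac{625}{336}$ | $\frac{233}{11},\ 17,\ 11$ |

## 3 The Turán Inequality: Recurrence, Comparison and Descent

### 3.1 The Recurrence

The substitution $y=1-e^{-w}$ shows that

$$
f_n(x)=n\,\mathop{\rm Res}_{w=0}\frac{e^{nxw/2}}{(2\sinh\frac w2)^n}.\tag{11}
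$$

The spin $j$ projection of $e^{ax}$ is the modified spherical Bessel function $i_j(a)$. Fix an allowed $j$ and write $\lambda=\lambda_j$, $m=(n-1-j)/2$ and $N=n(n-1)$. Define $u_k$ by the Laurent expansion

$$
\Psi(w)=\frac{n\,i_j(nw/2)}{(2\sinh\frac w2)^n}=\sum_{k\le m}u_k\,w^{-2k-1}.\tag{12}
$$

Then $u_m>0$, and we set $u_k=0$ for $k>m$. Eq. (11) gives $u_0=b_j$. For $j\ge2$, two applications of $i_{j-1}(a)-i_{j+1}(a)=(2j+1)i_j(a)/a$ give

$$
u_{-1}=\frac{n^2}{4(2j+1)}\left[\frac{b_{j-2}-b_j}{2j-1}-\frac{b_j-b_{j+2}}{2j+3}\right].\tag{13}
$$

In terms of $\Psi$, the Bessel equation reads

$$
N\Psi=2(\cosh w-1)\Big(\frac{\lambda}{w^2}\Psi-\Psi''-\frac2w\Psi'\Big)-2n\sinh w\,\Big(\Psi'+\frac\Psi w\Big).
$$

Let $\alpha_r=2/(2r+2)!$. Comparing powers of $w$, we obtain

$$
Nu_i=\sum_{k\ge i}K(i,k)\,u_k,\qquad K(i,k)=\alpha_{k-i}\big[\lambda+4nk(k-i+1)-2k(2k+1)\big].\tag{14}
$$

Equivalently,

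$$
D_iu_i=\sum_{k>i}K(i,k)u_k,\qquad D_i=N-K(i,i)=(n-2i)(n-2i-1)-\lambda .\tag{15}
$$

For $0\le k\le(n-1)/2$ and $r=k-i\ge0$, the bracket in Eq. (14) is at least $\lambda+2nk(2r+1)$. In particular, $D_i\le N$ for $0\le i\le m$. Since $D_i>0$ for $i<m$, downward induction gives $u_k>0$ for $0\le k\le m$, and also $u_{-1}>0$ if $j\ge2$.

Thus $b_j>0$. By Eq. (13), $(b_j-b_{j+2})/(2j+3)$ decreases with $j$. It is positive at $j=n-1$, so $b_j>b_{j+2}$ throughout. These signs also follow from the positivity theorems of [2, 3].

For the rest of this section, $j\ge2$. Let

$$
\beta_r=\frac{\alpha_{r+1}}{\alpha_r}=\frac1{(2r+3)(2r+4)}.
$$

For $0\le i\le k\le m+1$, the lower bound on the bracket gives

$$
\beta_r\le\frac{K(i-1,k)}{K(i,k)}\le\frac{2r+3}{2r+1}\,\beta_r,\qquad r=k-i.\tag{16}
$$

The upper bound at $r+1$ is $1/[(2r+3)(2r+6)]<\beta_r$. Hence *the ratio in Eq. (16) decreases with $k$.*

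For a non-negative sequence $v$ that vanishes for $k>m+1$, define

$$
\Theta_i[v]=\frac{\sum_{k\ge i}K(i-1,k)v_k}{\sum_{k\ge i}K(i,k)v_k}.
$$

This is the average of the ratio (16) with weights $K(i,k)v_k$. For the solution itself,

$$
\Theta_i[u]=\frac{D_{i-1}}{N}\,\rho_i,\qquad \rho_i=\frac{u_{i-1}}{u_i}.\tag{17}
$$

Two non-increasing functions have non-negative covariance (Chebyshev's sum inequality), which gives our comparison rule. Let $\tilde v_k>0$ for $i\le k\le L$, where $L\le m+1$. Let $v_i>0$, and let both sequences vanish beyond $L$. Then

$$
v_k/\tilde v_k\ \text{ non-increasing on } i\le k\le L\quad\Longrightarrow\quad\Theta_i[v]\ge\Theta_i[\tilde v].\tag{18}
$$

We will use this rule to show that

$$
z_j=1/\Theta_0[u]
$$

does not increase with $j$. At $i=k=0$ the ratio (16) equals $1/12$, so $z_j\ge12$ and $z_{n-1}=12$.

### 3.2 Comparison at Fixed Spin

Let $m\ge1$. We first compare $u$ with its own shift, in order to prove $\rho_0\le\rho_1\le\dots\le\rho_m$. The shift changes the kernel by

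$$
\Delta(i,k)=K(i+1,k+1)-K(i,k)=\alpha_{k-i}\big[4n(k-i+1)-8k-6\big].\tag{19}
$$

This is positive for $i\le k\le m$, because $4n-8m-6=4j-2$.

Take $0\le i<m$ and assume inductively that $\rho_{i+1}\le\dots\le\rho_m$. Apply Eq. (18) in row $i+1$, with $v_k=u_k$ and $\tilde v_k=u_{k-1}$. The result is

$$
\frac{D_i}{N}\rho_{i+1}\ge\frac{D_{i-1}u_{i-1}+Y}{Nu_i+X},\qquad X=\sum_{k\ge i}\Delta(i,k)u_k,\quad Y=\sum_{k\ge i}\Delta(i-1,k)u_k.\tag{20}
$$

Since $\Delta(i-1,k)\ge\Delta(i,k+1)$ and $u_k\ge\rho_{i+1}u_{k+1}$, we have $Y\ge\rho_{i+1}[X-\Delta(i,i)u_i]$. Insert this into Eq. (20) and use $D_i\le N$. The terms containing $X$ cancel, leaving

$$
D_{i-1}\rho_i\le\big[D_i+\Delta(i,i)\big]\rho_{i+1}=(D_{i-1}-8)\,\rho_{i+1}.\tag{21}
$$

This completes the induction.

We also need $\Theta_0[u]\le\rho_1$. If $\lambda\ge4n-6$, this follows from Eq. (21) at $i=0$, because $D_{-1}-8=N+4n-6-\lambda\le N$.

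If $\lambda<4n-6$, consider

$$
\frac{K(0,k)}{\Delta(0,k)}=k+\frac{4k(k+1)}{(4n-8)(k+1)+2}+\frac{\lambda}{(4n-8)(k+1)+2}.
$$

The second term increases with $k$ and the third lies in $(0,1)$, so the whole expression increases. Moreover,

$$
\frac{\Delta(-1,k)}{\Delta(0,k)}=\beta_k\Big(1+\frac{4n}{4n(k+1)-8k-6}\Big)\ge\frac{K(-1,k)}{K(0,k)}.
$$

Set $i=0$ and $v_k=u_k\Delta(0,k)/K(0,k)$. These two facts and Eq. (18) give $Y/X\ge\Theta_0[v]\ge\Theta_0[u]$. The right side of Eq. (20) is then at least $\Theta_0[u]$, while its left side is at most $\rho_1$.

In both cases $1/z_j\le\rho_1\le\rho_k$, that is,

$$
u_k\le z_j\,u_{k-1}\qquad(1\le k\le m).\tag{22}
$$

### 3.3 Comparison of Neighboring Spins

Let $2\le j\le n-3$, and let primes denote the quantities for spin $j+2$. With $\omega=4j+6$,

$$
K'(i,k)=K(i,k)+\omega\,\alpha_{k-i},\qquad D_i'=D_i-\omega,\qquad m'=m-1.
$$

Suppose that $u'_k/u_k$ is non-increasing on $i\le k\le m$. This holds for $i=m-1$, since $u'_m=0$. Put $T_i=\sum_{r\ge0}\alpha_ru_{i+r}$. The rule (18) for the kernel $K'$ gives

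$$
\frac{D'_{i-1}}{N}\rho_i'\ge\Theta_i'[u]=\frac{D'_{i-1}u_{i-1}+\omega T_{i-1}}{Nu_i+\omega T_i}.\tag{23}
$$

By Section 3.2, $T_{i-1}\ge\rho_iT_i$. For $i\ge1$ we also have $0<D'_{i-1}\le N$, so the right side is at least $\rho_iD'_{i-1}/N$. Hence $\rho_i'\ge\rho_i$, which extends the monotonicity of $u_k'/u_k$ to $k=i-1$.

By induction, Eq. (23) holds at $i=0$, where it reads

$$
\frac1{z_{j+2}}\ge\frac{Nu_0/z_j+\omega\sum_{k\ge0}\alpha_{k+1}u_k}{Nu_0+\omega\sum_{k\ge0}\alpha_ku_k}.
$$

Thus $z_{j+2}\le z_j$, provided that

$$
\mathcal P\equiv\sum_{k=0}^m(z_j\alpha_{k+1}-\alpha_k)u_k\ge0.\tag{24}
$$

For $m\ge2$, Appendix A derives Eq. (24) from Eq. (22). For $m=1$ we have directly $z_{j+2}=12\le z_j$. So $z_j$ is non-increasing.

### 3.4 Descent from the Highest Spin

Let $\kappa=2j+1$, and define $\tau_j>0$ by

$$
\tau_j^2=\kappa^2+n^2\frac{u_0}{u_{-1}}=(2n+3)^2+\big[(n+1)(n+2)-\lambda_j\big]\Big(\frac{n\,z_j}{n-1}-4\Big).\tag{25}
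$$

The second form follows from Eq. (17). It shows that $\tau_j>2n+3$ and that $\tau_j$ strictly decreases with $j$.

Write $a_-=\sigma_{j-2}+2$ and $a_+=\sigma_j+2$. By Eq. (9) both exceed $\kappa$, and Eq. (13) becomes

$$
\frac1{a_--\kappa}-\frac1{a_++\kappa}=\frac1{\tau_j-\kappa}-\frac1{\tau_j+\kappa}=\frac{2\kappa}{\tau_j^2-\kappa^2}.\tag{26}
$$

Suppose that $a_+<\tau_j$. The first equality gives $a_-<\tau_j$. The second gives

$$
\frac1{a_--\kappa}<\frac1{a_++\kappa}+\frac{2\kappa}{a_+^2-\kappa^2}=\frac1{a_+-\kappa},
$$

so $\sigma_{j-2}>\sigma_j$. If $j\ge4$, we also have $\sigma_{j-2}+2<\tau_j<\tau_{j-2}$, which is the same supposition one step lower. It holds at $j=n-1$, where $a_+=2n+3$. This proves Eq. (10), and with it Eq. (1).

For $j\le n-3$, Eq. (9) gives

$$
\frac{\log b_j-\log b_{j+2}}{\lambda_{j+2}-\lambda_j}=\frac{1}{2j+3}\,{\rm artanh}\,\frac{2j+3}{\sigma_j}=\sum_{r\ge0}\frac{(2j+3)^{2r}}{(2r+1)\,\sigma_j^{2r+1}}.\tag{27}
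$$

Every term of this series strictly increases with $j$.

In summary, at each level $\log b_j$ is a strictly decreasing and strictly concave function of $j(j+1)$. The ratios $b_{j+2}/b_j$ and $c_{j+2}/c_j$ strictly decrease. Hence $c_j$ rises to its maximum, attained at one spin or at two adjacent ones, and then falls. The turning point is fixed by

$$
{\rm sign}\,(c_{j+2}-c_j)={\rm sign}\,\big(2\sigma_j-(2j+3)^2\big).\tag{28}
$$

## 4 Position and Height of the Peak

By Eq. (10), the lowest spin controls all the others. Appendix B evaluates it and shows that $\sigma_{j_0}<S$. Together with the estimate of $b_{j_0}$ proved there, we have

$$
2n+1\le\sigma_j<S,\qquad b_{j_0}\le\frac2H\,e^{-(\lambda_{j_0}+1)/S}.\tag{29}
$$

### 4.1 The Profile

The slopes (27) exceed $1/S$, so the upper bound in Eq. (3) follows from Eq. (29).

For the lower bound, Eq. (9) gives the identity

$$
2\sum_{l\ge j}c_l=(2j-1)b_j+\sum_{l\ge j}\sigma_l(b_l-b_{l+2}).
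$$

Therefore

$$
2(n+j)\,b_j\le2\sum_{l\ge j}c_l\le(S+2j)\,b_j.\tag{30}
$$

The intervals $[\,l(l-1),(l+1)(l+2)\,]$ with allowed $l<j$ tile $[0,j(j-1)]$. They have lengths $2(2l+1)$ and midpoints $\lambda_l+1$. The upper bound just proved and the convexity of the exponential give

$$
\sum_{l<j}c_l\le\frac1H\int_0^{j(j-1)}e^{-y/S}dy=\frac SH\big(1-e^{-j(j-1)/S}\big).
$$

With Eqs. (8) and (30), this yields

$$
(S+2j)\,b_j\ge\frac{2S}{H}\big(e^{-j(j-1)/S}-\eta\big).
$$

Since $S+2j\le Se^{2j/S}$, the lower bound in Eq. (3) follows.

### 4.2 The Position of the Peak

If $j_*\ge2$, Eq. (28) gives $(2j_*-1)^2\le2\sigma_{j_*-2}<2S$. This is the upper bound in Eq. (4), which is trivial for $j_*\le1$.

For the lower bound, introduce the positive weights $\mu_j=(j+1)(j+2)(b_j-b_{j+2})/(2n)$. Summation by parts and Eq. (8) give

$$
\sum_j\mu_j=1,\qquad\sum_j\mu_j\sigma_j=\frac1n\sum_j(\lambda_j+3)c_j=nH+2.\tag{31}
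$$

We may assume $(2j_*+3)^2<2nH$, since otherwise there is nothing to prove. For allowed $j<j_*$ we have $\sigma_j\ge(2j_*-1)^2/2$ and $b_j+b_{j+2}\le4/H$. Hence

$$
b_j-b_{j+2}\le\frac{8(2j+3)}{H(2j_*-1)^2}.
$$

Also, $(j+1)(j+2)(2j+3)\le\int_{j+1/2}^{j+5/2}y^3dy$. For $j_*\ge2$ it follows that

$$
\sum_{j<j_*}\mu_j\le\frac{(2j_*+1)^4}{16\,nH\,(2j_*-1)^2}<\frac18\left[\frac{(2j_*+1)^2}{(2j_*-1)(2j_*+3)}\right]^2\le\frac18\Big(\frac{25}{21}\Big)^2<\frac15 .
$$

For $j_*\le1$ the sum is empty. In either case, Eqs. (10) and (31) give $nH+2\le\frac15S+\frac45\sigma_{j_*}$.

By Eq. (B.1), $S-nH\le2n\varepsilon+4$, so $\sigma_{j_*}\ge n(H-\varepsilon/2)$. Eq. (28) gives $(2j_*+3)^2\ge2\sigma_{j_*}$, and Eq. (4) is proved.

We can now see that Eq. (1) is sharp. For fixed $j$ and large $n$, we have $(2j_*-1)^2/2\le\sigma_j<S$, so $\sigma_j/(nH)\to1$. By Eq. (9), both sides of the first inequality in Eq. (1) are then asymptotic to $8b_j^2/(nH)$.

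### 4.3 The Largest Widths

By Eqs. (27) and (29), $b_{j-2}\ge b_j[1+2(2j-1)/S]$ for $j\ge2$. Since $b_l$ decreases, $\sum_{l<j}c_l\ge\frac12j(j-1)b_{j-2}$. Adding the first inequality of Eq. (30), we obtain for every allowed $j$

$$
c_j\le\frac{2n(2j+1)}{2n+\lambda_j+G},\qquad G=\frac{2j(j-1)(2j-1)}{S}.
$$

Thus $c_j<\sqrt{2n}$ whenever

$$
(\sqrt{2n}-j)(\sqrt{2n}-j-1)+G>0 .
$$

The product is positive unless $j\le\sqrt{2n}\le j+1$, and it is never below $-1/4$. In that exceptional range, $n\ge3$ forces $j\ge2$ and $n\le j^2$. Then $H\le2\sqrt n\le2j$, so $S\le(j^2+2)(2j+2)\le\frac92j^3$. The numerator of $G$ is at least $\frac32j^3$, so $G\ge\frac13$ and the condition holds.

The remaining cases are $c_0=1$ at $n=1$ and $c_1=2$ at $n=2$. This proves Eq. (5).

Maximizing the upper bound in Eq. (3) gives, in addition, $c_j\le\sqrt{8S/e}\,/H$ at every level. The lower bound, taken at the allowed spin nearest to $\sqrt{S/2}$, matches this at large $n$. Together with Eq. (4), we find

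$$
j_*=\sqrt{\frac{nH}{2}}\,\big[1+O(H^{-2})\big],\qquad \max_jc_j=\sqrt{\frac{8n}{eH}}\,\big[1+O(H^{-2})\big].\tag{32}
$$

In summary, $(2j+1)\Gamma_{n,j}\le\sqrt2\,\Gamma_0$ in the entire like-helicity spectrum, with equality only for the second-level vector. The maximum at level $n$ does not approach a nonzero constant, but falls as $(\log n)^{-1/2}$.

The rule $j_*\approx2\sqrt n$ arises because $H\approx8$ at the levels plotted in [1]. Eq. (4) gives $59\le j_*\le65$ for $n=1024$ and $99\le j_*\le107$ for $n=2500$, in agreement with the peaks reported there.

## 5 Gluons of Opposite Helicities

For $\mathcal M(g_1^-,g_2^+,g_3^+,g_4^-)$, the residue (6) is multiplied by $d^{(2)}_{2,2}=(1+x)^2/4$. The couplings are defined by

$$
f_n\,d^{(2)}_{2,2}=\sum_{J=2}^{n+1}\tilde c_J\,d^{(J)}_{2,2},
$$

where $J$ takes both even and odd values. The Clebsch–Gordan series gives

$$
\tilde c_J=\tfrac{(J+1)(J+2)}{4(2J-1)}b_{J-2}+\tfrac{J+2}{2}b_{J-1}+\tfrac{3(J-1)(J+2)(2J+1)}{2(2J-1)(2J+3)}b_J+\tfrac{J-1}{2}b_{J+1}+\tfrac{J(J-1)}{4(2J+3)}b_{J+2},\tag{33}
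$$

with $b_l=0$ unless $l$ is allowed. The coefficients of each parity add up to $(2J+1)/2$.

For allowed $j\ge2$, put

$$
y_j^-=\frac{(2j-1)b_j}{b_{j-2}-b_j}=\frac{\sigma_{j-2}-2j+1}{2},\qquad y_j^+=\frac{(2j+3)b_j}{b_j-b_{j+2}}=\frac{\sigma_j+2j+3}{2}.
$$

The positivity of Eq. (13), together with Eq. (10), gives

$$
0<y_j^-<y_j^+<y_j^-+2j+1,\qquad y_{j+2}^-=y_j^+-(2j+3).\tag{34}
$$

In these variables, Eq. (33) becomes

$$
\begin{aligned}
\tilde c_{j-1}/b_j&=\frac{2j-1}{2}\Big(1+\frac{j+1}{y_j^-}\Big),\\
\tilde c_j/b_j&=\frac{2j+1}2+\frac{(j+1)(j+2)}{4y_j^-}-\frac{j(j-1)}{4y_j^+},\\
\tilde c_{j+1}/b_j&=\frac{2j+3}{2}\Big(1-\frac{j}{y_j^+}\Big).
\end{aligned}
$$

At the upper end, $\tilde c_{n+1}/\tilde c_n=(n+3)/(4n+2)<1$ for $n\ge2$. These formulas show that $\tilde c_J/(2J+1)$, and hence the width, strictly decreases with $J$.

For $J=j-1$ and $J=j$, they also give $\tilde c_{J+1}-\tilde c_J=b_j(1-Z_J)$, where

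$$
Z_{j-1}=\frac{(j+1)(3j-4)}{4y_j^-}+\frac{j(j-1)}{4y_j^+},\qquad Z_j=\frac{(j+1)(j+2)}{4y_j^-}+\frac{j(3j+7)}{4y_j^+}.
$$

The coefficients of $1/y_j^\pm$ add up to $j^2-\frac j2-1$ in $Z_{j-1}$, and to $j^2+\frac{5j}2+\frac12$ in $Z_j$. In $Z_{j-1}$, the coefficient of $1/y_j^+$ is at most a quarter of the total. The convexity of $1/y$ and Eq. (34) therefore imply

$$
y_j^-\le j^2-j-\tfrac54\quad\Longrightarrow\quad Z_{j-1}>1.\tag{35}
$$

We now show that $Z_J\ge1$ implies $Z_{J+1}>1$ whenever both are defined.

1. If $Z_{j-1}\ge1$, then $y_j^-\le j^2-\frac j2-1$. By Eq. (34), $y_j^+<j^2+\frac{3j}2$, so $Z_j>1$.
2. If $Z_j\ge1$, then $y_j^-\le j^2+\frac{5j}2+\frac12$. By Eq. (34), $y_{j+2}^-<j^2+\frac{5j}2-\frac32$. Eq. (35) at spin $j+2$ then gives $Z_{j+1}>1$.

Once the sequence $\tilde c_J$ stops rising, it therefore falls strictly to the end.

Let $J_*$ maximize $\tilde c_J$. If $j=j_*+2$ is allowed, Eq. (28) gives $y_j^-\le j^2-2j+\frac34$, and Eq. (35) gives $Z_{j-1}>1$. If $j=j_*-2\ge2$, Eq. (28) gives $y_j^+\ge j^2+4j+\frac{15}4$, so $Z_{j-1}<1$ by item 1. These two facts and $2\le J_*\le n+1$ give

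$$
|J_*-j_*|\le2 .
$$

In summary, the opposite-helicity couplings have a single peak at every level, within two units of the like-helicity peak. By Eqs. (3) and (33), its height is $\sqrt{2n/(eH)}\,[1+O(H^{-2})]$.

## Appendix

### A Proof of Eq. (24)

Here $j\ge2$ and $m\ge2$, so $n\ge7$. Write $z=z_j\ge12$ and $p_k=k(k+1)-k(2k+1)/(2n)$. The definition of $z$ states that

$$
0=\sum_{k=0}^m\big[zK(-1,k)-K(0,k)\big]u_k=\lambda\mathcal P+4n\mathcal Q,\qquad \mathcal Q=\sum_{k=0}^m\big[z(p_k+k)\alpha_{k+1}-p_k\alpha_k\big]u_k .
$$

It suffices to find $\chi\ge0$ with $\mathcal Q\le\chi\mathcal P$, for then $0\le(\lambda+4n\chi)\mathcal P$.

By Eq. (22), $v_k=u_k/z^k$ is non-increasing, and $v_{m+1}=0$. Let $A_k=\alpha_kz^k$. Summation by parts gives $\mathcal Q-\chi\mathcal P=\sum_{L=0}^m(v_L-v_{L+1})E_L$, where

$$
E_L=\sum_{k=0}^L\big[(p_k+k-\chi)A_{k+1}-(p_k-\chi)A_k\big].\tag{A.1}
$$

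We will choose $\chi$ so that every $E_L\le0$.

Define $h_k=p_{k-1}+k-1$ and $\gamma_k=p_k-h_k=k+1-(4k-1)/(2n)$. Then

$$
E_L=\chi+(h_{L+1}-\chi)A_{L+1}-\sum_{k=1}^L\gamma_kA_k.\tag{A.2}
$$

We have $\gamma_1\ge\frac{25}{14}$, $\gamma_2\ge\frac52$, and $\gamma_k>k$ for $k\le m$. Also $0=h_1<\dots<h_{m+1}$, $h_2=\gamma_1+1$, and $h_k\le k^2-1$.

Set $\zeta_1=19$ and $\zeta_k=(2k+3)(k+2)$ for $k\ge2$. Let $l$ be the smallest integer in $\{1,\dots,m\}$ with $z\le\zeta_l$, or $l=m+1$ if there is none. Choose $\chi=h_l$.

For $l\le k\le m$,

$$
\frac{A_{k+1}}{A_k}=z\beta_k\le\frac{\gamma_k}{\gamma_k+k}.
$$

For $k=1$ this follows from $\frac{19}{30}<\frac{25}{39}$, and for $k\ge2$ from $\zeta_k\beta_k=\frac12$. Since $p_k-\chi\ge\gamma_k$, the terms of Eq. (A.1) with $k\ge l$ are non-positive. It remains to consider $L<l$, for which we use Eq. (A.2).

1. For $L=0$, we have $E_0=\chi(1-z/12)\le0$.

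2. For $L=1<l$, we have $z>19$, so $A_2=z^2/360>1$. Since $\chi\ge h_2$,
$$E_1\le h_2-\gamma_1A_1=1-\gamma_1\Big(\frac z{12}-1\Big)<1-\frac{25}{24}<0 .$$

3. For $2\le L<l$, we have $l\ge3$ and $z>(2l+1)(l+1)$. Thus $25z/168>l+1$. From $(2l+1)^2\ge40(l-2)$ and $l+1\ge4$, we also get $z^2/144>(l+1)(l-2)$. Therefore
$$E_L\le\chi-\gamma_1A_1-\gamma_2A_2\le l^2-1-\frac{25z}{168}-\frac{z^2}{144}<0 .$$

This proves Eq. (24).

### B The Lowest Spin

We first record that

$$
2H\le n\varepsilon,\qquad (n+3)H+3\le S.\tag{B.1}
$$

For $H\le5$, both follow from $\varepsilon=2$ and $H\le n$. For $H>5$, the first follows from $H(H-3)\le(H-1)^2\le\log^2n\le n$, and it implies the second.

Let $q=n(1-x)/2$, and define

$$
W(q)=\Big(1-\frac{2q}{n+1}\Big)^{j_0}\prod_{l=1}^n\Big(1-\frac ql\Big),\qquad V(q)=q(n+1-q)W(q).
$$

Direct substitution gives

$$
W(q)-W(q+1)=\frac{x^{j_0}f_n}{n},\qquad V(q)-V(q+1)=\frac{n+2+j_0}{n+j_0}\;q(n-q)\,\frac{x^{j_0}f_n}{n}.
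$$

Both $W$ and $V$ are odd under $q\to n+1-q$. The integrals of these differences over $0\le q\le n$ therefore telescope to $2\int_0^1W$ and $2\int_0^1V$. Furthermore,

$$
\frac{P_{j_0}-P_{j_0+2}}{2j_0+3}=\frac{2x^{j_0}q(n-q)}{n^2}.
$$

Let $\langle\cdot\rangle$ denote the average over $[0,1]$ with the non-negative weight $W$. We obtain

$$
b_{j_0}=2\int_0^1W\,dq,\qquad \sigma_{j_0}+2j_0+3=\frac{n^2(n+2+j_0)}{(n+j_0)\langle q(n+1-q)\rangle}\le\frac{n+2}{\langle q\rangle}.\tag{B.2}
$$

Now $-W'/W=\sum_a1/(a-q)$, where $a\ge1$ runs over the zeros of $W$. Put $\hat H=\sum_a1/a=H+2j_0/(n+1)$. From $\int_0^1[q(1-q)W]'\,dq=0$ and $(1-q)/(a-q)\le1/a$, we get

$$
1\le(\hat H+2)\langle q\rangle.\tag{B.3}
$$

For $H>5$ this can be improved. From $\int_0^1(qW)'\,dq=0$ and $\sum_aa^{-2}<2$,

$$
1=\hat H\langle q\rangle+\sum_a\Big\langle\frac{q^2}{a(a-q)}\Big\rangle\le\hat H\langle q\rangle+2\Big\langle\frac{q^2}{1-q}\Big\rangle .
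$$

The polynomial $W_1=W/(1-q)$ satisfies $-W_1'\ge(H-1)W_1$ on $[0,1]$. Since $\int_0^1(q^2W_1)'\,dq\ge0$,

$$
(H-1)\int_0^1q^2W_1\le2\int_0^1qW_1=2\int_0^1qW+2\int_0^1q^2W_1 .
$$

Hence $\langle q^2/(1-q)\rangle\le2\langle q\rangle/(H-3)$. Combining this with Eq. (B.3), we have $1/\langle q\rangle\le\hat H+\varepsilon$ for all $n$. Eq. (B.2) then gives

$$
\sigma_{j_0}\le S+\frac{2j_0}{n+1}-3<S .
$$

Finally, $1=-\int_0^1W'\ge(\hat H+\langle q\rangle)\int_0^1W$, and Eq. (B.3) gives $\langle q\rangle\ge1/(n+3)$. Since $2j_0=\lambda_{j_0}$,

$$
b_{j_0}\le\frac{2}{H+\frac{\lambda_{j_0}+1}{n+3}}=\frac2H\left(1-\frac{\lambda_{j_0}+1}{(n+3)H+\lambda_{j_0}+1}\right)\le\frac2H\,e^{-(\lambda_{j_0}+1)/S},
$$

where the last step uses Eq. (B.1). This proves Eq. (29).
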